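\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Cyclic Unitary Bases and a Question of Popa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\subseteq M$ be a finite-depth subfactor of integer index $d$ whose bimodule category is weakly group-theoretical. We prove that $M$ contains a unitary of order $d$ whose powers form an orthonormal Pimsner--Popa basis over $N$. For this class, which contains every finite-depth subfactor of integer index known to us, this answers a question of Popa and the orthonormal form of Jones's question on two-sided bases. The proof rests on a gluing theorem for unitary bases of finite dimensional inclusions.
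\end{abstract}

\maketitle

\section{Introduction}

A transversal for a subgroup gives an orthonormal basis of unitaries for the associated inclusion of crossed products. Popa asked whether every irreducible subfactor of integer index has such a basis \cite[\S 3.5]{p19}. A related problem, left open in \cite{two}, is whether every extremal subfactor of integer index has a basis that is orthonormal on both sides. This is the orthonormal form of a question of Jones.

Unitary bases were studied by Ceccherini-Silberstein \cite{cs}. They exist for regular subfactors, by work of Bakshi and Gupta \cite{bg} and of Crann, Kribs and Pereira \cite{ckp}. Bakshi and Bhat \cite{bb} obtained them for a class of depth two subfactors with abelian relative commutant. They also found necessary conditions for a finite dimensional inclusion to have one, and proved these sufficient when one of the two algebras is abelian or simple. For an arbitrary extremal subfactor of finite index greater than $4$, C\'aceres \cite{cac} has produced two orthonormal unitaries.

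We answer both questions affirmatively, at every integer index and without assuming irreducibility, for finite-depth subfactors that are weakly group-theoretical in the sense of Etingof, Nikshych and Ostrik \cite{eno} (Theorem \ref{subfactor}). The basis can be taken to be a cyclic group. The new ingredient is Theorem \ref{glue}, which builds a unitary basis for an inclusion matrix out of unitary bases for its blocks.

This falls short of a full answer to Popa's question, since we do not treat infinite depth. In finite depth, any remaining case would give an integral fusion category that is not weakly group-theoretical. The existence of such a category is asked about in \cite[Question 2]{eno}, and we know of no example.

\section{Main Result}

Let $I$ and $J$ be finite sets, let $\Lambda$ be an $I\times J$ matrix of non-negative integers with no zero row, and let $m=(m_j)_{j\in J}$ be a vector of positive integers. We call $(\Lambda,m)$ a \emph{balanced pair of index $d$} if $\Lambda^{T}\Lambda m=dm$. This is the spectral condition of \cite{bb}. The number $d$ is a positive rational eigenvalue of an integer matrix, so it is an integer.

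Put $n=\Lambda m$. The pair determines a unital inclusion
\[
B=\bigoplus_{j\in J}M_{m_j}(\C)\ \subseteq\ A=\bigoplus_{i\in I}M_{n_i}(\C).
\]
To describe it, view $\Lambda$ as a bipartite graph in which an edge $e$ has endpoints $i(e)\in I$ and $j(e)\in J$, and let $B$ act diagonally on $\C^{n_i}=\bigoplus_{i(e)=i}\C^{m_{j(e)}}$. The trace $\sum_i n_i\Tr_i$ on $A$ restricts to $\sum_j dm_j\Tr_j$ on $B$. Hence the conditional expectation $E:A\to B$ that preserves this trace is
\begin{equation}\label{E}
E(a)_j=\sum_{j(e)=j}\frac{n_{i(e)}}{d\,m_j}\,a_{ee},
\end{equation}
where $a_{ee}\in M_{m_j}(\C)$ is the diagonal block of $a$ at $e$.

Replacing $m$ by $hm$, for a positive integer $h$, tensors $B$, $A$ and $E$ with $M_h(\C)$. We call $(\Lambda,m)$ \emph{stably unitary} if, for some $h$, the inclusion of $(\Lambda,hm)$ has $d$ unitaries $u_k$ with $E(u_k^*u_l)=\delta_{kl}1$. For example, if $\Lambda$ is the $1\times1$ matrix $(t)$, then the inclusion is $B\subseteq M_t(\C)\otimes B$, and the $t^2$ Weyl (clock and shift) unitaries of $M_t(\C)$ will do.

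Let $R$ be a fusion ring, with involution $a\mapsto\bar a$ on its basis \cite[Chapter 3]{egno}. An \emph{action} of $R$ on a finite set $J$ is a unital homomorphism $a\mapsto T^J_a\in M_J(\Z)$ such that, for every basis element $a$, the matrix $T^J_a$ has non-negative entries and transpose $T^J_{\bar a}$. We write $j'\prec aj$ when the $(j',j)$ entry of $T^J_a$ is positive. For a fusion subring $S\subseteq R$, the condition that $j'\prec aj$ for some basis element $a$ of $S$ is an equivalence relation. Its classes are the \emph{$S$-orbits}, and the action is \emph{transitive} if there is one $R$-orbit.

The ring $R$ is \emph{nilpotent} if there are fusion subrings
\[
\Z1=R_0\subseteq R_1\subseteq\cdots\subseteq R_\ell=R
\]
such that each $R_k$, $k\geq1$, is graded by a finite group, with homogeneous basis elements and with trivial component $R_{k-1}$.

Our finite dimensional result is the following.

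\begin{theorem}\label{main}
Let a nilpotent fusion ring $R$ act transitively on $I$ and on $J$. Let $(\Lambda,m)$ be a balanced pair such that, for all $a\in R$, we have $\Lambda T^J_a=T^I_a\Lambda$ and $m$ is an eigenvector of $T_a^J$. Then $(\Lambda,m)$ is stably unitary.
\end{theorem}

Two lemmas are needed. The first is a form of \cite[Theorem B]{bb}, and its proof by diagonal and circulant matrices goes back to \cite{ckp}. We include the argument because we need it for a subalgebra of $A$.

\begin{lemma}\label{abelian}
Let $E:A\to B$ be a conditional expectation, $d$ a positive integer, and $\cl P$ a finite partition of unity in $B$ by non-zero projections. Let $A_0\subseteq A$ be a finite dimensional unital $*$-subalgebra with a fixed system of matrix units. For a diagonal unit $f$, let $\nu(f)$ be the size of the matrix summand containing it. Suppose that $E$ vanishes on the off-diagonal units, and that for each diagonal unit $f$ there is $p(f)\in\cl P$ with
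\[
E(f)=\frac{\nu(f)}{d}\,p(f).
\]
Then $A_0$ contains unitaries $u_0,\dots,u_{d-1}$ with $E(u_k^*u_l)=\delta_{kl}1$.
\end{lemma}

\begin{proof}
Since $E(1)=1$, we have $\sum_{p(f)=p}\nu(f)=d$ for every $p\in\cl P$. We can therefore choose integers $\sigma(f)$ so that, for each $p$, the intervals $[\sigma(f),\sigma(f)+\nu(f))$ with $p(f)=p$ partition $[0,d)$.

Put $\omega=e^{2\pi i/d}$ and $U=\sum_f\omega^{\sigma(f)}f$. Let $V\in A_0$ be given, on each summand of size $\nu$, by a circulant unitary with eigenvalues $1,\omega,\dots,\omega^{\nu-1}$. On that summand every diagonal entry of $V^r$ equals $\nu^{-1}\sum_{a=0}^{\nu-1}\omega^{ra}$. Set $u_k=V^kU^k$. With $r=l-k$ we have $u_k^*u_l=U^{-k}V^rU^l$, and so
\[
E(u_k^*u_l)=\frac1d\sum_f\sum_{a=0}^{\nu(f)-1}\omega^{r(\sigma(f)+a)}p(f)
=\frac1d\sum_{a=0}^{d-1}\omega^{ra}\,1=\delta_{kl}1.\qedhere
\]
\end{proof}

The second lemma goes the other way, from unitaries to matrix units. Its ingredients are familiar from teleportation \cite{w01} and from the passage of unitary bases to the basic construction \cite{bb}.

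\begin{lemma}\label{units}
Let $(\Lambda,m)$ be stably unitary of index $st^2$, where $s$ and $t$ are positive integers. There is $h_0$ such that, for every multiple $h$ of $h_0$, the inclusion $B\subseteq A$ of $(\Lambda,hm)$ has the following property. There are matrix units $f_{ka,lb}\in A$, with $1\le k,l\le s$ and $1\le a,b\le t$, spanning a unital copy of $M_{st}(\C)$, and there is a partition of unity $p_1,\dots,p_s$ in $B$ by projections equivalent in $B$, such that
\[
E(f_{ka,lb})=t^{-1}\delta_{kl}\delta_{ab}\,p_k .
\]
\end{lemma}

\begin{proof}
The property survives tensoring with a matrix algebra, so it suffices to obtain it for one $h$. Let $\cl W$ be the set of Weyl unitaries in $M_t(\C)$. After scaling $m$, we have $E$-orthonormal unitaries $u_{k,w}\in A$, indexed by $1\le k\le s$ and $w\in\cl W$.

Identify $M_{t^2}(\C)$ with the operators on $L^2(M_t(\C))$, formed with the normalized trace. Let $\lambda$ denote left multiplication on this space, and let $\pi_w$ be the projection onto $\C w$. Then $\sum_w\pi_w=1$ and $\pi_w\lambda(e_{ab})\pi_w=t^{-1}\delta_{ab}\pi_w$. In $M_s(\C)\otimes M_{t^2}(\C)\otimes A$, define a unitary and matrix units by
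\[
W=\sum_{k,w}e_{kk}\otimes\pi_w\otimes u_{k,w},\qquad
f_{ka,lb}=W^*(e_{kl}\otimes\lambda(e_{ab})\otimes1)W.
\]
Then
\begin{align*}
(\mathrm{id}\otimes\mathrm{id}\otimes E)(f_{ka,lb})
&=\sum_{w,w'}e_{kl}\otimes\pi_w\lambda(e_{ab})\pi_{w'}\otimes E(u_{k,w}^*u_{l,w'})\\
&=t^{-1}\delta_{kl}\delta_{ab}\,e_{kk}\otimes1\otimes1 .
\end{align*}
Take $p_k=e_{kk}\otimes1\otimes1$.
\end{proof}

Now let $(\Lambda,m)$ be balanced, and consider partitions $I=\bigsqcup_xI_x$ and $J=\bigsqcup_yJ_y$. Write $\Lambda_{xy}$, $n^x$ and $m^y$ for the corresponding blocks of $\Lambda$, $n$ and $m$. We call the partitions \emph{equitable} if there are scalars $\alpha_{xy}$ and $\beta_{xy}$ with
\begin{equation}\label{equitable}
\Lambda_{xy}m^y=\alpha_{xy}n^x,\qquad \Lambda_{xy}^{T}n^x=\beta_{xy}m^y .
\end{equation}
In graph theory these are known as weight-regular partitions \cite{fiol}. If $\Lambda_{xy}\neq0$, then both scalars are positive rationals, and $(\Lambda_{xy},m^y)$ is a balanced pair of index $\alpha_{xy}\beta_{xy}$. Below, $\|\cdot\|$ is the Euclidean norm.

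\begin{theorem}\label{glue}
Let $(\Lambda,m)$ be a balanced pair with equitable partitions such that $\|m^y\|$ does not depend on $y$. If $(\Lambda_{xy},m^y)$ is stably unitary whenever $\Lambda_{xy}\ne0$, then $(\Lambda,m)$ is stably unitary.
\end{theorem}

\begin{proof}
Let $d$ be the index. We shall construct a subalgebra to which Lemma \ref{abelian} applies.

\emph{Step 1: the indices of the blocks.} By hypothesis we can write
\[
\|n^x\|^2/\|m^y\|^2=s_xr_x^2,
\]
where the square-free positive integer $s_x$ and the positive rational $r_x$ depend only on $x$. Computing $\la\Lambda_{xy}m^y,n^x\ra$ from each equation in \eqref{equitable} gives $\alpha_{xy}\|n^x\|^2=\beta_{xy}\|m^y\|^2$. Thus, with $t_{xy}=\alpha_{xy}r_x$,
\begin{equation}\label{beta}
\beta_{xy}=s_xr_xt_{xy},\qquad \alpha_{xy}\beta_{xy}=s_xt_{xy}^2 .
\end{equation}
The last number is an integer and $s_x$ is square-free, so $t_{xy}$ is an integer. Since $n=\Lambda m$, we have $\sum_y\alpha_{xy}=1$, and therefore
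\begin{equation}\label{sum}
\sum_yt_{xy}=r_x .
\end{equation}
None of these numbers changes when $m$ is scaled.

\emph{Step 2: matrix units in the blocks.} Let $L$ be a common multiple of the $s_x$. Scale $m$ by $L$ times a common multiple of the integers $h_0$ that Lemma \ref{units} gives for the non-zero blocks, with $(s,t)=(s_x,t_{xy})$. Let $B\subseteq A$ be the resulting inclusion.

Let $z_x\in A$ and $q_y\in B$ be the central projections corresponding to $I_x$ and $J_y$, and put $B_y=Bq_y$ and $A_{xy}=z_xq_yAq_y$. The algebra $A_{xy}$ is zero exactly when $\Lambda_{xy}$ is, and we ignore such pairs $(x,y)$. For the others, the map $b\mapsto z_xb$ from $B_y$ to $A_{xy}$ is the inclusion of $(\Lambda_{xy},m^y)$. Denote its expectation by $E_{xy}$. This inclusion has upper dimension vector $\alpha_{xy}n^x$ and index $\alpha_{xy}\beta_{xy}$, so \eqref{E} gives
\begin{equation}\label{restrict}
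E(a)=\frac{\beta_{xy}}{d}\,E_{xy}(a),\qquad a\in A_{xy}.
\end{equation}
Also $E(q_yAq_{y'})=0$ for $y\ne y'$, because the $q_y$ are central in $B$.

For each $y$, fix a partition $\cl P_y$ of $q_y$ into $L$ projections that are equivalent in $B_y$. By our choice of scale, the inclusion $B_y\subseteq A_{xy}$ is the tensor product of $M_{L/s_x}(\C)$ with an inclusion having the property in Lemma \ref{units}. Tensor the matrix units and the projections of that lemma with the diagonal units of $M_{L/s_x}(\C)$. This gives mutually orthogonal systems of matrix units $(f^{x,y,c}_{ka,lb})$ in $A_{xy}$, one for each $1\le c\le L/s_x$, with
\begin{equation}\label{block}
E_{xy}(f^{x,y,c}_{ka,lb})=t_{xy}^{-1}\delta_{kl}\delta_{ab}\,p^{x,y,c}_k .
\end{equation}
For fixed $x$ and $y$, the $L$ projections $p^{x,y,c}_k$ are equivalent in $B_y$ and sum to $q_y$. Some unitary of $B_y$ therefore carries them onto the members of $\cl P_y$. Conjugating the matrix units of $A_{xy}$ by this unitary, we may assume that $p^{x,y,c}_k\in\cl P_y$ for all $x$, $c$ and $k$.

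\emph{Step 3: joining the blocks.} For fixed $x$ and $y$, the $Lt_{xy}$ diagonal units $f^{x,y,c}_{ka,ka}$ are equivalent in $A_{xy}$ and sum to $z_xq_y$. In the summand $M_{n_i}(\C)$ with $i\in I_x$, each of them thus has rank
\[
\frac{\alpha_{xy}n_i}{Lt_{xy}}=\frac{n_i}{Lr_x},
\]
and in the other summands it is zero. This rank does not depend on $y$. Hence, for fixed $x$ and $c$, the mutually orthogonal systems belonging to the various $y$ extend to a single system of matrix units in $A$. By \eqref{sum}, its size is $\sum_ys_xt_{xy}=s_xr_x$.

Let $A_0$ be the span of these systems over all $x$ and $c$. It is a unital $*$-subalgebra of $A$. Each newly added matrix unit lies in some $q_yAq_{y'}$ with $y\neq y'$, so $E$ vanishes on it. By \eqref{restrict} and \eqref{block}, $E$ also vanishes on the original off-diagonal units. On the diagonal units, \eqref{beta} gives
\[
E(f^{x,y,c}_{ka,ka})=\frac{\beta_{xy}}{d\,t_{xy}}\,p^{x,y,c}_k=\frac{s_xr_x}{d}\,p^{x,y,c}_k .
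\]
As $s_xr_x$ is the size of the summand containing this unit, Lemma \ref{abelian} applies with $\cl P=\bigcup_y\cl P_y$.
\end{proof}

It remains to check that a nilpotent fusion ring supplies such partitions at every level.

\begin{proof}[Proof of Theorem \ref{main}]
For a basis element $a$, write $T^J_am=\delta_am$. Then also $T^I_an=\delta_an$. Since $\bar aa$ contains $1$, the matrix $T^J_a$ has no zero column, so $\delta_a>0$. Moreover $\delta_{\bar a}=\delta_a$, because $\la T^J_am,m\ra=\la m,T^J_{\bar a}m\ra$.

We first show that the orbits $I_x$ and $J_y$ of any fusion subring $S$ form equitable partitions. Let $\rho$ be the sum of the basis elements of $S$, and let $\delta$ be the sum of the corresponding $\delta_a$. The matrices $T^I_\rho$ and $T^J_\rho$ are symmetric and block diagonal, with one strictly positive block for each orbit. These blocks have the positive eigenvectors $n^x$ and $m^y$, with eigenvalue $\delta$. By the Perron--Frobenius theorem, $\delta$ is a simple eigenvalue of each block. Since $\Lambda_{xy}$ and $\Lambda_{xy}^T$ intertwine the blocks at $x$ and $y$, equation \eqref{equitable} follows.

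Next let $k\geq1$ and take $S=R_{k-1}$. We claim that $\|m^y\|$ is the same for all $S$-orbits $J_y$ inside one $R_k$-orbit. Let $a$ be a basis element of $R_k$. Suppose that $j_2\prec bj_1$ for a basis element $b$ of $S$, and that $j_1'\prec aj_1$ and $j_2'\prec aj_2$. Then $j_2'\prec(ab\bar a)j_1'$. The element $ab\bar a$ has trivial degree, so it lies in $S$, and $j_1'$ and $j_2'$ are in the same $S$-orbit.

Thus $T_a^J$ takes vectors supported on $J_y$ to vectors supported on a single orbit, which we call $J_{ay}$. The map $y\mapsto ay$ is a permutation, with inverse $y\mapsto\bar ay$. Consequently $T^J_am^y=\delta_am^{ay}$ and $T^J_{\bar a}m^{ay}=\delta_am^y$, whence
\[
\delta_a\|m^{ay}\|^2=\la T^J_am^y,m^{ay}\ra=\la m^y,T^J_{\bar a}m^{ay}\ra=\delta_a\|m^y\|^2 .
\]
Every $S$-orbit in the $R_k$-orbit of $J_y$ has the form $J_{ay}$, so the claim holds.

Finally we show, by induction on $k$, that for all $R_k$-orbits $I'\subseteq I$ and $J'\subseteq J$ with $\Lambda_{I'J'}\neq0$, the pair $(\Lambda_{I'J'},m|_{J'})$ is stably unitary. By equitability this pair is balanced, and its upper dimension vector is proportional to $n|_{I'}$. For $k=0$ the orbits are points and the Weyl unitaries apply. For $k\geq1$, partition $I'$ and $J'$ into $R_{k-1}$-orbits. These partitions are equitable, the vectors $m^y$ have equal norms, and the non-zero blocks are stably unitary by induction. Theorem \ref{glue} completes the inductive step. By transitivity, the case $k=\ell$ is the theorem.
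\end{proof}

\section{Application}

We now pass to subfactors. We refer to \cite{js} for bimodules and to \cite{egno} for fusion categories. All factors have separable predual.

Let $N\subseteq M$ be an inclusion of $II_1$-factors of finite index $d$, with trace-preserving expectation $E_N$ and Jones projection $e_N$. A finite family $\{\lambda_k\}\subseteq M$ is an \emph{orthonormal Pimsner--Popa basis} if $E_N(\lambda_k^*\lambda_l)=\delta_{kl}1$ and $\sum_k\lambda_ke_N\lambda_k^*=1$ \cite{pp}. It is \emph{two-sided} if $\{\lambda_k^*\}$ is one as well.

Let $\cl C$ be the category of finite direct sums of $N$-$N$ sub-bimodules of the tensor powers of ${}_NL^2(M)_N$. The inclusion has \emph{finite depth} when $\cl C$ has finitely many irreducible objects, so that it is a fusion category. A fusion category is \emph{nilpotent} if its fusion ring is, and \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one \cite{eno}. We apply the same term to $N\subseteq M$ when $\cl C$ has this property. The class contains the group-theoretical and the Tambara--Yamagami categories, and it is closed under extensions and equivariantizations by finite groups \cite[Proposition 4.1]{eno}. Regular subfactors of finite index belong to it, since for them every irreducible object of $\cl C$ is invertible.

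We use the following known realization of Morita equivalences.

\begin{lemma}\label{realize}
If $\cl C$ is a fusion category as above and $\cl D$ is Morita equivalent to $\cl C$, then there is an irreducible finite-index inclusion of $II_1$-factors $N\subseteq P$ with ${}_NL^2(P)_N\in\cl C$, such that $\cl D$ is equivalent to the category of $P$-$P$ bimodules whose restrictions to $N$ lie in $\cl C$.
\end{lemma}

\begin{proof}
The category $\cl D$ is equivalent to the category of bimodules over a connected separable algebra $Q$ in $\cl C$ \cite{ost}, \cite[Chapter 7]{egno}. Every separable algebra in a unitary fusion category is isomorphic to a Q-system \cite{gyz}. A connected Q-system of $N$-$N$ bimodules has the form $L^2(P)$ for an irreducible finite-index extension $P$ of $N$, and its bimodules are the $P$-$P$ bimodules \cite{chjp}.
\end{proof}

\begin{theorem}\label{subfactor}
Let $N\subseteq M$ be a weakly group-theoretical finite-depth inclusion of $II_1$-factors with integer index $d$. Then there is a unitary $u\in M$ with $u^d=1$ such that $\{1,u,\dots,u^{d-1}\}$ is a two-sided orthonormal Pimsner--Popa basis of $M$ over $N$.
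\end{theorem}

\begin{proof}
As in \cite{bg,bb}, the basis will be transported through a commuting square. Choose a nilpotent category $\cl D$ Morita equivalent to $\cl C$, and realize it on a factor $P$ by Lemma \ref{realize}. Let $R$ be its fusion ring.

Let $\{H_j\}_{j\in J}$ represent the irreducible $P$-$N$ bimodules whose restrictions to $N$ lie in $\cl C$. Let $\{K_i\}_{i\in I}$ represent the irreducible $P$-$M$ bimodules with the same property. Both sets are finite, because each such bimodule is contained in one induced from an irreducible object of $\cl C$. Define $\Lambda$ by
\[
H_j\otimes_NL^2(M)\cong\bigoplus_i\Lambda_{ij}K_i .
\]
By Frobenius reciprocity, $K_i$ restricts to the $P$-$N$ bimodule $\bigoplus_j\Lambda_{ij}H_j$. In particular, $\Lambda$ has no zero row.

Put $\xi_j=\dim (H_j)_N$ and $\eta_i=\dim (K_i)_M$. Induction preserves the right dimension and restriction multiplies it by $d$, so
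\begin{equation}\label{dims}
\Lambda^T\eta=\xi,\qquad\Lambda\xi=d\eta .
\end{equation}
The symmetric matrix $\Lambda^T\Lambda$ describes tensoring on the right with ${}_NL^2(M)_N$. This bimodule generates $\cl C$, so every $H_j$ is reached in this way from the irreducible bimodule ${}_PL^2(P)_N$. Hence $\Lambda^T\Lambda$ is irreducible, and by \eqref{dims} its Perron--Frobenius eigenvalue is $d$, with eigenspace spanned by $\xi$. Since $d$ is an integer, some multiple $m$ of $\xi$ is a vector of positive integers. Then $(\Lambda,m)$ is balanced of index $d$.

Tensoring on the left with objects of $\cl D$ gives actions of $R$ on $J$ and $I$, and $\Lambda$ intertwines them by associativity. The action on $J$ is transitive, since $H_{j'}$ is contained in $(H_{j'}\otimes_N\overline{H_j})\otimes_PH_j$. The same argument applies to $I$. Multiplicativity of the right dimension gives $T^J_{\bar a}\xi=\dim(a_P)\,\xi$ for each basis element $a$, so $m$ is a common eigenvector. By Theorem \ref{main}, the pair $(\Lambda,m)$ is stably unitary.

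Now scale $m$ so that its inclusion has the property in Lemma \ref{units} with $s=d$ and $t=1$, and so that $\theta=\sum_jm_j\xi_j\ge1$. Set
\[
H=\bigoplus_jm_jH_j,\qquad K=H\otimes_NL^2(M).
\]
Then $x\mapsto x\otimes1$ embeds $B=\End({}_PH_N)$ in $A=\End({}_PK_M)$, and this is the inclusion of $(\Lambda,m)$.

Choose a projection $p\in P$ of trace $1/\theta$. Then $\dim(pH)_N=1$, so $pH\cong L^2(N)$ as a right $N$-module. This isomorphism induces $pK\cong L^2(M)$, and it identifies $\End((pH)_N)\subseteq\End((pK)_M)$ with $N\subseteq M$. The left action places $pPp$ inside $N$. Since $P$ is a factor, compression by $p$ gives isomorphisms
\[
B\cong(pPp)'\cap N,\qquad A\cong(pPp)'\cap M,
\]
which we use to regard $A$ as a unital subalgebra of $M$.

The expectation $E_N$ is $pPp$-bimodular, so it maps $A$ onto $B$. A minimal projection in the $i$th summand of $A$ has trace $\dim(pK_i)_M=\eta_i/\theta$ in $M$. By \eqref{dims}, this is proportional to $n_i=(\Lambda m)_i$. Hence $E_N|_A$ is the expectation \eqref{E}.

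By our choice of $m$, the algebra $M$ now contains matrix units $f_{kl}$, indexed by $k,l\in\Z/d\Z$, with $\sum_kf_{kk}=1$ and $E_N(f_{kl})=0$ for $k\ne l$. Put $u=\sum_kf_{k+1,k}$. Then $u$ is unitary, $u^d=1$, and $E_N(u^k)=0$ for $0<k<d$. The $d$ projections $u^ke_Nu^{-k}$ are therefore mutually orthogonal. Each has trace $1/d$ in the basic construction, so they sum to $1$. Thus the powers of $u$ form an orthonormal basis. It is closed under adjoints, so it is two-sided.
\end{proof}

The hypothesis can often be checked from a single number. The \emph{global index} of a finite-depth subfactor is the sum of the squared Frobenius--Perron dimensions of the irreducible objects of $\cl C$.

\begin{corollary}\label{global}
Let $N\subseteq M$ be a finite-depth inclusion of $II_1$-factors with integer index.
\begin{enumerate}
\item If the conclusion of Theorem \ref{subfactor} fails, then $\cl C$ is an integral fusion category that is not weakly group-theoretical.
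\item The global index is an integer. If it has at most two distinct prime factors, or is a product of three distinct primes, then the conclusion of Theorem \ref{subfactor} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Form $\Lambda$ and $\xi$ as in the preceding proof, but with $P=N$. The argument that $\xi$ is proportional to an integer vector did not use nilpotence. The entry of $\xi$ at $L^2(N)$ is $1$, so every entry is rational. The right dimension is a positive character of the fusion ring, so the $\xi_j$ are the Frobenius--Perron dimensions. They are algebraic integers, and hence integers. Thus $\cl C$ is integral, and (1) follows from Theorem \ref{subfactor}.

For (2), a fusion category of dimension $p^aq^b$, with $p$ and $q$ prime, is solvable \cite[Theorem 1.6]{eno}. An integral fusion category whose dimension is a product of three distinct primes is group-theoretical \cite[Theorem 9.2]{eno}. In both cases it is weakly group-theoretical.
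\end{proof}

C\'aceres \cite{cac} determined the scalars that occur as expectations of projections in an extremal subfactor of finite index, and left open the corresponding problem for partitions of unity. A cyclic basis gives partitions with the greatest possible number of terms.

\begin{corollary}
In the setting of Theorem \ref{subfactor}, there are projections $p_1,\dots,p_d\in M$ with sum $1$ and $E_N(p_k)=d^{-1}1$. No partition of unity into more than $d$ non-zero projections has scalar expectations.
\end{corollary}

\begin{proof}
Take the spectral projections $p_k=d^{-1}\sum_{l=0}^{d-1}e^{-2\pi ikl/d}u^l$. For the second assertion, the Pimsner--Popa inequality $E_N(p)\geq d^{-1}p$ \cite{pp} shows that a non-zero projection with scalar expectation has trace at least $1/d$.
\end{proof}

\end{document}
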